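\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Prel}{\mbox{$1|\,r_j,\,prec\,|\sum w_jC_j$}}
\newcommand{\Pzero}{\mbox{$1|\,prec\,|\sum w_jC_j$}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pmax}{p_{\max}}
\newcommand{\hlo}{\underline{h}}
\newcommand{\hhi}{\overline{h}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\title{Release Dates Are Asymptotically Free in Precedence Constrained Single Machine Scheduling with Total Weighted Completion Time Objective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We turn any $(2-\delta)$-approximation algorithm for minimizing the total weighted completion time of precedence constrained jobs on a single machine into a $(2-\delta+O(\delta^{9/8}))$-approximation algorithm for the nonpreemptive problem with release dates. Thus, to first order, the two problems allow the same improvement over the factor~$2$. One consequence is a randomized $(2-\Omega(1/\sqrt{\log n}))$-approximation algorithm; the best published guarantee is $2+\eps$~\cite{SY18}. For precedence constraints of dimension two or of bounded degree, we match the best known guarantees without release dates up to an arbitrarily small~$\eps$.
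\end{abstract}

\section{Introduction}

An instance of the problem \Prel\ consists of a set $N$ of $n$ jobs and a partial order $\prec$ on $N$. Job $j$ has a processing time $p_j$, a release date $r_j$, and a weight $w_j$, all nonnegative integers. A feasible schedule runs the jobs one after another, without interruption, in the order of some linear extension of $\prec$, and starts no job before its release date. Its \emph{cost} is $\sum_j w_jC_j$, where $C_j$ is the completion time of $j$, and $\OPT$ denotes the minimum cost. Raising release dates where necessary, we always assume that $r_i\le r_j$ for $i\prec j$. The special case in which all release dates are zero is denoted by \Pzero.

\paragraph{Complexity.}
The problem is strongly NP-hard as soon as either release dates or precedence constraints are present~\cite{GJ79}. Under a variant of the Unique Games Conjecture, Bansal and Khot~\cite{BK09} rule out every constant guarantee below $2$, already for \Pzero. Substantial progress is therefore only to be expected in the lower order terms and for restricted classes of partial orders.

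\paragraph{List scheduling.}
Given a linear extension of $\prec$, called a \emph{list}, one can run the jobs exactly in this order, or one can start the first released job of the list whenever the machine is free. We use the second rule. It avoids idle time, but a long job from the end of the list may be started just before an urgent job is released, and this can double the urgent job's completion time. To get below~$2$ we occasionally keep the machine idle on purpose.

\paragraph{Known techniques and results.}
List scheduling in the order of an LP solution gives the guarantee $2$ for \Pzero\ and $3$ for \Prel~\cite{Schulz96,HSSW97}. With the help of $\alpha$-points, Schulz and Skutella~\cite{SS97} lower the latter to $e+\eps$, and Skutella~\cite{Sku16} to $\sqrt e/(\sqrt e-1)<2.542$. Sitters and Yang~\cite{SY18} reach $2+\eps$, as conjectured in~\cite{Sku16}. They split the instance into parts of bounded time range and guess where the long jobs of each part are processed. J\"ager and Warode~\cite{JW24} point out that none of the known algorithms with guarantee exactly $2$ handles release dates.

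Much more is known without release dates. Correa and Schulz~\cite{CS05} and Amb\"uhl and Mastrolilli~\cite{AM09} show that \Pzero\ is a special case of weighted vertex cover and can be solved exactly for orders of dimension two. Karakostas~\cite{Kar09} approximates vertex cover within $2-\Omega(1/\sqrt{\log n})$. Amb\"uhl, Mastrolilli, Mutsanas, and Svensson~\cite{AMMS11} obtain the guarantee $2-2/f$ for orders with an efficiently samplable realizer of fractional dimension~$f$. This gives $2\Delta/(\Delta+1)$ if every job has at most $\Delta$ predecessors, or if every job has at most $\Delta$ successors. Sitters~\cite{Sit21} gives an approximation scheme for interval orders and states that his schemes allow for release dates. The vertex cover formulation, however, relies on the cost being a sum over pairs of jobs, which is no longer true with release dates.

\paragraph{Our contribution.}
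We show that every $(2-\delta)$-approximation algorithm for \Pzero, on any class of partial orders, yields a $(2-\delta+O(\delta^{9/8}))$-approximation algorithm for \Prel\ on the same class (Theorem~\ref{thm:main}). The second problem contains the first, so the gap to $2$ cannot be larger with release dates than without. We prove that it is asymptotically the same. In particular, we get the guarantee $2-\Omega(1/\sqrt{\log n})$ for arbitrary orders and $2-2/f+O(f^{-9/8})$ for fractional dimension~$f$.

The proof has three ingredients. (i)~Following Sitters and Yang, we reduce the problem to instances with well-separated release dates; see Section~\ref{sec:tame}. (ii)~On these instances, short pauses keep the delay caused by long jobs below a factor of~$2$; see Section~\ref{sec:list}. (iii)~The jobs for which list scheduling in LP order may exceed the factor $2-\delta$ form blocks of almost equal LP completion times. For each block, a few minimum cuts and one call of the given algorithm produce either a better order or a valid inequality that cuts off the LP solution; see Section~\ref{sec:main}.

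In Section~\ref{sec:special} we remove the error term for special orders. We give an approximation scheme for dimension two, which covers chains, trees, and series-parallel orders, and a $(2\Delta/(\Delta+1)+\eps)$-approximation algorithm for degree~$\Delta$. Section~\ref{sec:conclusion} states what remains open.

\section{Bounded and tame instances}
\label{sec:tame}

For a set $S$ of jobs, $p(S)$ and $w(S)$ denote its total processing time and weight. If $S\ne\emptyset$, we write $r(S):=\min_{j\in S}r_j$ and $\pmax(S):=\max_{j\in S}p_j$. A schedule is \emph{left-justified} if every job starts at its release date or at the completion time of the previous job. Left-justifying a schedule does not increase its cost.

Let $0<\eps\le1/10$, $\kappa:=\lceil12/\eps\rceil$, and $\beta:=2^\kappa$. An instance is \emph{bounded} if all processing times are positive and, for some given $L>0$, all release dates are at least $L$ and every left-justified schedule ends by time~$\beta L$. The following lemma is due to Sitters and Yang~\cite{SY18}, building on~\cite{Sit21}. We include a proof since our $\eps$ need not be constant.

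\begin{lemma}\label{lem:bounded}
A $\rho$-approximation algorithm for bounded instances yields a $(1+\eps)^2\rho$-approximation algorithm for all instances. The former is called at most $\kappa n$ times, on induced suborders of $(N,\prec)$.
\end{lemma}

\begin{proof}
Remove the jobs that can be completed at time $0$. Every other job has completion time at least $1$, so replacing zero processing times by $\eps/n$ increases the optimum by a factor of at most $1+\eps$.

Compute a $3$-approximate schedule~\cite{Schulz96} with completion times $C^0_j$. For an offset $o\in\{0,\dots,\kappa-1\}$ let $t_i:=2^{\kappa i+o}$, $i\in\mathbb Z$. Let $I_i$ be the instance on the jobs $N_i:=\{j: t_i<C^0_j\le t_{i+1}\}$ with release dates $\max\{r_j,2t_i\}$. These release dates and $p(N_i)$ are at most $t_{i+1}$. Hence every left-justified schedule for $I_i$ lies in $[2t_i,2t_{i+1}]$. So $I_i$ is bounded, and left-justified schedules for all $I_i$ together form a feasible schedule.

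Shifting an optimal schedule by $2t_i$ shows that $\sum_i\OPT(I_i)\le\OPT+\sum_i2t_iw(N_i)$. As $o$ varies, the value $t_i$ with $j\in N_i$ runs through the $\kappa$ largest powers of two below $C^0_j$, so its average is at most $2C^0_j/\kappa$. For some offset we thus have $\sum_i\OPT(I_i)\le(1+12/\kappa)\OPT$. We try all offsets.
\end{proof}

The \emph{grid} of a bounded instance consists of the $O(1/\eps^2)$ points $(1+\eps)^gL\le2\beta L$ with $g=0,1,\dots$. We call an instance with positive processing times \emph{tame} if
\begin{align}
r_k<r_j\quad\Longrightarrow\quad p_k+\tfrac12r_k\le r_j\qquad\text{for all jobs $j,k$.}\label{eq:tame}
\end{align}
The next lemma is a variant of the guessing step in~\cite{SY18}.

\begin{lemma}\label{lem:tame}
From a bounded instance one can construct $2^{O(\eps^{-1}\log(1/\eps))}$ tame instances by increasing release dates, such that one of them has optimum at most $(1+10\eps)\OPT$.
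\end{lemma}

\begin{proof}
A \emph{pattern} is a set of at most $2\kappa$ disjoint open intervals with endpoints on the grid. A time $t$ is \emph{admissible} for job $j$ if it lies in no interval of the pattern and, in addition, $t\ge2p_j$ or the pattern contains an interval $(t,b)$ with $b\ge t+p_j$. For each pattern, go through the jobs along a linear extension. Let $r'_j$ be the first admissible time for $j$ that is at least $r_j$ and at least $r'_i$ for all $i\prec j$. If $r'_k<r'_j$, then $p_k\le r'_k/2$ or $r'_j\ge r'_k+p_k$. So the new instance is tame.

Take a left-justified optimal schedule with start times $S^*_j$ and completion times $C^*_j$. Call $j$ \emph{early} if $S^*_j<2p_j$. Then $C^*_j>\frac32S^*_j$, so there are at most $\log_{3/2}\beta\le2\kappa$ early jobs. Reserve the interval $[(1+10\eps)S^*_j,(1+10\eps)C^*_j]$ for job~$j$. If $j$ is not early, start it at the beginning of this interval. If $j$ is early, start it at the first grid point $a\ge(1+10\eps)S^*_j$, and let $b$ be the first grid point with $b\ge a+p_j$. Since $S^*_j<2p_j$ and $\eps\le1/10$,
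\[
b\le(1+\eps)^2(1+10\eps)S^*_j+(1+\eps)p_j\le(1+10\eps)C^*_j .
\]
Hence the intervals $(a,b)$ of the early jobs form a pattern for which all new start times are admissible. By induction along $\prec$, no job starts before its release date~$r'_j$.
\end{proof}

\section{List scheduling with pauses}
\label{sec:list}

Consider a tame instance, a list, and a parameter $0<c\le1/4$. If some release date exceeds $r_k$, let $r_k^+$ be the smallest such date. By~\eqref{eq:tame} we have $p_k\le r_k^+$. Job $k$ is \emph{long} if $r_k^+$ exists and $p_k>(1-c)r_k^+$. The \emph{pause} of a long job is the open interval $\bigl((1-c)r_k^+,(1+2c)r_k^+\bigr)$.

Whenever the machine is free, we look at the first job $k$ of the list that is released and not yet started. We start $k$, unless $k$ is long and the current time lies in its pause; in that case the machine stays idle. The schedule is feasible, because the predecessors of $k$ are released no later than $k$ and come earlier in the list. For a nonempty set $D$ of jobs define
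\[
H(D):=\max_{\emptyset\ne U\subseteq D}\Bigl((2-c)\,r(U)+p(U)+8c\,\pmax(U)\Bigr).
\]
The maximum is attained by a set of the form $\{j\in D:r_j\ge r\}$ and is thus easy to compute.

\begin{lemma}\label{lem:list}
For every nonempty prefix $D$ of the list there are a nonempty set $U\subseteq D$ and a time $t$ such that
\begin{itemize}
\item[(a)] all jobs of $D$ are completed by time $t+p(U)+8c\,\pmax(U)$, and
\item[(b)] $t\le r(U)$, or $t$ is the completion time of a job $k\notin D$ that is started strictly before time $r(U)$.
\end{itemize}
Moreover, $t\le(2-c)\,r(U)$. In particular, all jobs of $D$ are completed by time~$H(D)$.
\end{lemma}

\begin{proof}
Let $t'$ be the last completion time of a job in $D$. Let $t$ be minimal such that, throughout $[t,t')$, the machine processes jobs of $D$ or is idle because of pauses of jobs in $D$. Let $U$ be the set of jobs of $D$ started at or after time~$t$. Then $t'-t-p(U)$ is at most the measure of the union of the pauses of long jobs in~$U$.

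By~\eqref{eq:tame}, a long job $k$ has $r_k<2c\,r_k^+\le r_k^+/2$. So if $j$ and $k$ are long and $r_j^+<r_k^+$, then $r_j^+\le r_k<r_k^+/2$. The lengths of distinct pauses therefore decrease geometrically, and their sum is at most $2\cdot3c\cdot\pmax(U)/(1-c)\le8c\,\pmax(U)$. This proves~(a).

If $t=0$, then (b) is trivial. If the machine is idle just before $t$, then by the choice of $t$ no job of $D$ is waiting, and $t\le r(U)$. Otherwise a job $k\notin D$ is completed at~$t$. At its start time $s$ no job of $D$ was waiting, so $s<r(U)$. This proves~(b).

It remains to bound $t=s+p_k$ in the last case. Here $r_k\le s<r(U)$, so $r_k^+\le r(U)$. If $k$ is not long, then $p_k\le(1-c)r(U)$. If $k$ is long and $s\ge(1+2c)r_k^+$, then $p_k\le s/(1+2c)\le(1-c)r(U)$ as well. If $k$ is long and $s\le(1-c)r_k^+$, then $t\le(2-c)r_k^+$. In all cases $t\le(2-c)r(U)$.
\end{proof}

\section{Using an algorithm that ignores release dates}
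\label{sec:main}

In this section we prove our main result. All hidden constants are absolute.

\begin{theorem}\label{thm:main}
Let $0<\delta\le1$, and let $\A$ be a $(2-\delta)$-approximation algorithm for the instances of \Pzero\ on a partial order $(N,\prec)$. For every instance of \Prel\ on this order one can compute a feasible schedule of cost at most
\[
\bigl(2-\delta+O(\delta^{9/8})\bigr)\OPT .
\]
The running time, with each call of $\A$ counted as one step, is $2^{O(\delta^{-9/8}\log(2/\delta))}$ times a polynomial in the input size.
\end{theorem}

We may also apply $\A$ to induced suborders: give all other jobs processing time and weight zero, and note that every linear extension of the suborder extends to one of~$N$. Let $1/\eta$ be the smallest integer that is at least $\max\{100,\delta^{-1/8}\}$. Decreasing $\delta$ to $\eta^8$ changes it by $O(\delta^{9/8})$, so from now on
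\[
\eta\le1/100,\qquad\delta=\eta^8,\qquad c:=\eta^5,\qquad\alpha:=2-\delta .
\]

Fix a tame instance. A linear inequality is \emph{valid} if it holds for the completion times of every feasible schedule. The inequalities
\begin{align}
C_i&\le C_j&&\text{for all $i\prec j$,}\label{eq:prec}\\
\sum_{i\in S}p_iC_i&\ge r(S)p(S)+\tfrac12p(S)^2+\tfrac12\sum_{i\in S}p_i^2&&\text{for all $\emptyset\ne S\subseteq N$}\label{eq:par}
\end{align}
are valid and can be separated in polynomial time~\cite{Que93,Goe96}. They are essentially the relaxation used in~\cite{Sku16}, with~\eqref{eq:par} imposed on the mean busy times $C_i-p_i/2$. We strengthen them in the round-or-cut manner of Carr, Fleischer, Leung, and Phillips~\cite{CFLP00}. For obtaining cuts from an approximation algorithm, compare Carr and Vempala~\cite{CV02}.

Let $C$ be a vector satisfying \eqref{eq:prec} and~\eqref{eq:par}, and put $D_T:=\{j:C_j\le T\}$. A value $T\in\{C_j:j\in N\}$ is \emph{critical} if $H(D_T)>\alpha T$. Take the largest critical value $T$ and form the \emph{block}
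\[
B:=\{j:(1-2c)T<C_j\le T\}.
\]
Continue with the largest critical value that is at most $(1-2c)T$, and so on. Sort the jobs by $C_j$, breaking ties according to a linear extension. Each block is a segment of this list. We will reorder the jobs within each block and then apply list scheduling with pauses. The resulting completion times are denoted by~$\hat C_j$.

If $j$ lies in no block, then $C_j$ is not critical and $D_{C_j}$ remains a prefix of the list. Lemma~\ref{lem:list} then gives
\begin{align}
\hat C_j\le\alpha C_j.\label{eq:noncritical}
\end{align}
The following lemma deals with the blocks.

\begin{lemma}\label{lem:block}
For every block $B$ one can find in polynomial time, with at most one call of $\A$, either a valid inequality violated by $C$ or a linear extension of $B$ such that, regardless of how the other blocks are ordered,
\[
\sum_{j\in B}w_j\hat C_j\le(\alpha+2000\eta^9)\sum_{j\in B}w_jC_j .
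\]
\end{lemma}

\begin{proof}
We may assume $w(B)>0$. Scale weights and time such that $w(B)=1$ and the critical value defining $B$ is $T=1/2$. Let $D:=D_T$, $H:=H(D)$, and $s_j:=1/2-C_j$ for $j\in D$. Then $0\le s_j<c$ on $B$ and $s_j\ge c$ on $D\setminus B$. Both $D\setminus B$ and $D$ are prefixes of the final list, so $\hat C_j\le H$ for all $j\in D$. An \emph{ideal} is a subset of $B$ that contains all predecessors in $B$ of its jobs.

\medskip\noindent\emph{Step 1: The block consists of small jobs of total length almost $1$.}
For $\emptyset\ne S\subseteq D$, constraint~\eqref{eq:par} reads
\begin{align}
2r(S)+p(S)+\frac1{p(S)}\sum_{i\in S}(p_i^2+2p_is_i)\le1 .\label{eq:norm}
\end{align}
In particular, $p(D)\le1$. Let $U\subseteq D$ attain the maximum in the definition of $H$, and let $\Lambda:=\sum_{i\in U}(p_i^2+2p_is_i)$. Since $p(U)\le1$ and $\pmax(U)\le\sqrt\Lambda$, criticality and~\eqref{eq:norm} give
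\[
1-\delta/2<H\le1-c\,r(U)-\Lambda+8c\sqrt\Lambda\le1-c\,r(U)-\Lambda/2+32c^2 .
\]
As $32c^2\le\delta/2$, it follows that
\begin{align}
r(U)\le\eta^3,\qquad\Lambda\le2\delta,\qquad\pmax(U)\le2\eta^4,\qquad H\le1-\Lambda+16\eta^9 .\label{eq:H}
\end{align}
Therefore $p(U)\ge H-2r(U)-8c\,\pmax(U)\ge1-3\eta^3$ and $p(U\setminus B)\le\Lambda/(2c)\le\eta^3$. With $V:=U\cap B$ we obtain
\begin{align}
p(D\setminus U)\le3\eta^3,\qquad p(D\setminus V)\le4\eta^3,\qquad\pmax(D)\le4\eta^3 .\label{eq:small}
\end{align}

\medskip\noindent\emph{Step 2: Putting an ideal first.}
Suppose that the order of $B$ begins with a nonempty ideal $J$. We claim that
\begin{align}
\hat C_j\le\tfrac12\bigl(1+p(J)\bigr)+9\eta^3\qquad\text{for all $j\in J$.}\label{eq:split}
\end{align}
Apply Lemma~\ref{lem:list} to the prefix $(D\setminus B)\cup J$, obtaining a set $U'$ and a time $t$. We first show that $t\le r(U')+6\eta^3$. We may assume that $t$ is the completion time of a job $k$ outside this prefix with start time $s<r(U')$. If $k\in D$, the bound follows from~\eqref{eq:small}. If $k\notin D$, then at time $s$ all jobs of $D$ are completed except for those in $R:=\{i\in D:r_i>s\}\supseteq U'$. By~\eqref{eq:norm},
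\[
1-3\eta^3\le p(D)\le s+p(R)\le r(R)+1-2r(R).
\]
So $r(R)\le3\eta^3$. Since $r_k\le s<r(R)$, tameness gives $p_k\le r(R)$, and hence $t\le6\eta^3$.

All jobs of $J$ are thus completed by time $r(U')+p(U')+7\eta^3$. We have $r(U')\le(1-p(U'))/2$ by~\eqref{eq:norm} and $p(U')\le p(J)+4\eta^3$ by~\eqref{eq:small}. This proves~\eqref{eq:split}.

Define the \emph{gain} of $J$ as $\gamma(J):=w(J)\bigl(1-p(J)-18\eta^3\bigr)$. If $\gamma(J)\ge5c$, then \eqref{eq:H} and~\eqref{eq:split} yield
\[
\sum_{j\in B}w_j\hat C_j\le1+16\eta^9-\tfrac12\gamma(J)\le\alpha\bigl(\tfrac12-c\bigr)\le\alpha\sum_{j\in B}w_jC_j ,
\]
and we are done.

\medskip\noindent\emph{Step 3: Three candidates.}
The set $E:=\{j\in B:r_j\le\eta\}$ is an ideal. Consider
\begin{itemize}
\item an ideal $J_1$ maximizing $w(J)-p(J)$,
\item an ideal $J_2$ maximizing $w(J)-(1-40\eta)p(J)$ subject to $J\subseteq E$, and
\item the set $J_3:=\{j\in B:s_j>4\delta\}$, which is an ideal by~\eqref{eq:prec}.
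\end{itemize}
The first two are maximum weight closures and can be found by minimum cut computations. By Step~2 we may assume that all three have gain less than~$5c$.

Since $w(J_1)\le1$, we have $\gamma(J_1)\ge w(J_1)-p(J_1)-18\eta^3$. Thus
\begin{align}
w(J)\le p(J)+19\eta^3\qquad\text{for every ideal $J$.}\label{eq:uniform}
\end{align}
Next, $p(J_3)\le\Lambda/(8\delta)+p(D\setminus U)\le1/4+3\eta^3$. Hence $\gamma(J_3)\ge w(J_3)/2$, and
\begin{align}
w(J_3)\le10c .\label{eq:J3}
\end{align}

Now suppose that $w(E)<1-80\eta$. If $w(J_2)-(1-40\eta)p(J_2)>\eta^3$, then $w(J_2)>\eta^3$ and $p(J_2)\le(1-80\eta)/(1-40\eta)\le1-40\eta$. This gives $\gamma(J_2)\ge20\eta^4\ge5c$, a contradiction. So every ideal $J\subseteq E$ satisfies $w(J)\le(1-40\eta)p(J)+\eta^3$.

Take any feasible schedule, with completion times $C^*_j$. The jobs of $B$ completed by time $t$ form an ideal of length at most $t$, and for $t\le\eta$ this ideal is contained in~$E$. Integrating the weight of the unfinished jobs over time, and using~\eqref{eq:uniform}, we get
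\[
\sum_{j\in B}w_jC^*_j\ge\int_0^1(1-t-19\eta^3)\,\mathrm dt+\int_0^\eta40\eta t\,\mathrm dt=\tfrac12+\eta^3 .
\]
This valid inequality is violated by $C$, because $C_j\le1/2$ on $B$, and we return it. In the remaining case we have $w(E)\ge1-80\eta$.

\medskip\noindent\emph{Step 4: An instance without release dates.}
Sort $B$ by release dates, breaking ties according to a linear extension, and let $F$ be the shortest initial part with $p(F)\ge\eta$. It is an ideal, and $p(F)\le2\eta$ by~\eqref{eq:small}. The jobs of $F$ will keep the machine busy until all jobs of $E$ are released.

We match weight to processing time by a maximum flow, a device familiar from the computation of Sidney decompositions~\cite{CM99,MQW03}. Choose $y_{ij}\ge0$ for $i\in V\setminus F$ and $j\in E$ with $i\preceq j$, so as to maximize $m:=\sum_{i,j}y_{ij}$ subject to
\[
p'_i:=\sum_jy_{ij}\le p_i\qquad\text{and}\qquad w'_j:=\sum_iy_{ij}\le w_j .
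\]
All other values $p'_i$ and $w'_j$ are zero. For $X\subseteq E$ let $J_X$ be the smallest ideal containing $X$. By \eqref{eq:small} and~\eqref{eq:uniform},
\[
p\bigl(J_X\cap(V\setminus F)\bigr)\ge p(J_X)-2\eta-4\eta^3\ge w(X)-3\eta .
\]
The max-flow min-cut theorem therefore gives $1\ge m\ge w(E)-3\eta\ge1-83\eta$.

Run $\A$ on $B$ with processing times $p'$ and weights $w'$, and move $F$ to the front of the order that it returns. As $F$ is an ideal on which $p'$ vanishes, the result is a linear extension and the cost does not increase. This is our order for~$B$. Let $P_j$ be the sum of $p'_i$ over the jobs up to and including $j$ in this order, and let $Z:=\sum_{j\in B}w'_jP_j$.

\medskip\noindent\emph{Step 5: A valid inequality.}
Take any feasible schedule, with completion times $C^*_j$, and define $P^*_j$ in the same way for the order in which it processes $B$. The guarantee of $\A$ implies $\sum_jw'_jP^*_j\ge Z/\alpha$. For $i\preceq j$ we have $C^*_j-C^*_i\ge P^*_j-P^*_i$, since $p'\le p$. Multiply by $y_{ij}$, sum up, and use the identity $\sum_ip'_iP^*_i=\frac12(m^2+\sum_i{p'_i}^2)$. This shows that
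\begin{align}
\sum_{j\in B}w'_jC_j-\sum_{i\in B}p'_iC_i\ge\frac Z\alpha-\frac12\Bigl(m^2+\sum_{i\in B}{p'_i}^2\Bigr)\label{eq:cut}
\end{align}
is valid. If $C$ violates it, we return it. Otherwise, note that its left-hand side equals $\sum_ip'_is_i-\sum_jw'_js_j$. As $p'\le p$ is supported on $U$ and $\alpha\le2$, we obtain
\begin{align}
Z\le\frac\alpha2m^2+\Lambda-\alpha\sum_{j\in B}w'_js_j .\label{eq:Z}
\end{align}

\medskip\noindent\emph{Step 6: The cost of the block.}
When a job $i\in B\setminus F$ is started, all jobs of $F$ are released and precede $i$ in the list, so they are completed. The time is thus at least $p(F)\ge\eta$, and all jobs of $E$ are released. Consequently, $i$ does not overtake any job of $E$ that precedes it in the list. Since all of $D$ is completed by time $H$, every $j\in E$ satisfies $\hat C_j\le H-(m-P_j)$. We use this bound for the part $w'_j$ of each weight and the bound $H$ for the rest. By \eqref{eq:H} and~\eqref{eq:Z},
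\[
\sum_{j\in B}w_j\hat C_j\le H-m^2+Z\le1+16\eta^9-\frac\delta2m^2-\alpha\sum_{j\in B}w'_js_j .
\]
Subtracting $\alpha\sum_{j\in B}w_jC_j=1-\delta/2-\alpha\sum_{j\in B}w_js_j$ leaves at most
\[
16\eta^9+\frac\delta2(1-m^2)+2\sum_{j\in B}(w_j-w'_j)s_j .
\]
The middle term is at most $83\eta^9$. By~\eqref{eq:J3}, the last sum is at most $4\delta(1-m)+c\,w(J_3)\le332\eta^9+10\eta^{10}$. The total is less than $800\eta^9$. Since $\sum_{j\in B}w_jC_j\ge1/2-c\ge2/5$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eps:=\eta^9$. By Lemmas \ref{lem:bounded} and~\ref{lem:tame} it suffices to achieve the guarantee $\alpha+O(\eps)$ on tame instances, in time polynomial in $1/\eps$ and the input size. We may assume $\OPT>0$.

For a target value $z$, run the ellipsoid method, starting from a ball that contains the cube $[0,2\max_jr_j+2p(N)]^n$. Given the current center $C$, test the inequality $\sum_jw_jC_j\le z$, then \eqref{eq:prec} and~\eqref{eq:par}, and then apply Lemma~\ref{lem:block} to each block. If a violated inequality is found, use it as the next cut. Otherwise stop. In that case, \eqref{eq:noncritical} and Lemma~\ref{lem:block} provide a schedule of cost at most $(\alpha+2000\eps)z$.

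No cut removes the completion time vector of a feasible schedule of cost at most~$z$. Suppose $z\ge(1+\eps)\OPT$. Then these schedules include a left-justified optimal one and, for $i=1,\dots,n$, the schedule obtained from it by postponing its last $i$ jobs by $\xi:=\eps\min_jp_j$. The corresponding vectors span a simplex of volume $\xi^n/n!$ inside the cube. Hence the method stops within a polynomial number of iterations~\cite[Section~3.2]{GLS88}.

A $3$-approximate schedule determines $O(1/\eps)$ target values, one of which lies between $(1+\eps)\OPT$ and $(1+\eps)^2\OPT$. We try them all, abort runs that exceed the iteration bound, and return the best schedule found.
\end{proof}

If $\A$ is randomized, with a guarantee in expectation or with constant probability, we repeat each call and keep the best answer. With high probability all answers are then within a factor $2-\delta+\delta^{9/8}$, and Theorem~\ref{thm:main} holds with high probability.

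\begin{corollary}\label{cor:general}
There is a randomized polynomial-time algorithm for \Prel\ with performance guarantee $2-\Omega(1/\sqrt{\log n})$.
\end{corollary}

\begin{proof}
By~\cite{CS05,AM09}, a $\rho$-approximate solution to a weighted vertex cover instance with at most $n^2$ vertices yields a $\rho$-approximate schedule for \Pzero. The usual rounding of weights and duplication of vertices gives an unweighted graph of polynomial size, at the loss of a factor $1+O(1/n)$. Karakostas' algorithm~\cite{Kar09} thus provides an algorithm $\A$ with $\delta=\Theta(1/\sqrt{\log n})$. We choose the constant small enough that the error term in Theorem~\ref{thm:main} is at most $\delta/2$. The factor in the running time is $2^{O((\log n)^{9/16}\log\log n)}=n^{o(1)}$.
\end{proof}

\begin{corollary}\label{cor:equivalence}
Let $\delta(n)\to0$ be positive and efficiently computable. If \Pzero\ has a polynomial-time $(2-\delta(n))$-approximation algorithm, then \Prel\ has a randomized polynomial-time $\bigl(2-(1-o(1))\delta(n)\bigr)$-approximation algorithm.
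\end{corollary}

\begin{proof}
Use Corollary~\ref{cor:general} if its guarantee is at most $2-\delta(n)$. Otherwise $\delta(n)=\Omega(1/\sqrt{\log n})$, and the algorithm of Theorem~\ref{thm:main} runs in polynomial time.
\end{proof}

Since we are free to decrease $\delta$, the theorem also shows that a class of orders admits a constant guarantee below $2$ with release dates if and only if it does so without them. Taking for $\A$ the algorithm of~\cite{AMMS11} gives the guarantee $2-2/f+O(f^{-9/8})$ for every fixed bound $f$ on the fractional dimension, provided that a realizer can be sampled efficiently.

\section{Special precedence constraints}
\label{sec:special}

We now show that for two families of orders release dates cost only an arbitrarily small~$\eps$. Throughout this section $\eps$ is a constant. Both families are closed under taking induced suborders, so by Lemma~\ref{lem:bounded} we may assume that the instance is bounded.

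A \emph{frame} describes $K$ groups of jobs, where $K$ is at most twice the number of grid points. It consists of grid points $a_1\le\dots\le a_K$ and $d_1\le\dots\le d_K$ and of nonnegative multiples $\ell_1,\dots,\ell_K$ of $\eps L/K$ such that
\begin{align}
a_g+\ell_g+\dots+\ell_h\le(1+2\eps)d_h\qquad\text{for all $g\le h$.}\label{eq:frame}
\end{align}
The number of frames is constant, and we try them all. An \emph{assignment} is a map $\pi\colon N\to\{1,\dots,K\}$ with $r_j\le a_{\pi(j)}$ for all $j$ and $\pi(i)\le\pi(j)$ for $i\prec j$. Its \emph{value} is $\sum_jw_jd_{\pi(j)}$, and the \emph{load} of group $h$ is $p(\pi^{-1}(h))$.

\begin{lemma}\label{lem:frame}
\emph{(a)} Some frame has an assignment of value at most $(1+\eps)\OPT$ in which each group $h$ has load at most $\ell_h$.

\emph{(b)} If $\lambda\ge1$ and each group $h$ of an assignment $\pi$ has load at most $\lambda(\ell_h+\eps L/K)$, one can construct a feasible schedule with $C_j\le\lambda(1+3\eps)d_{\pi(j)}$ for all~$j$.
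\end{lemma}

\begin{proof}
(a) Round the start and completion times of a left-justified optimal schedule up to the grid. The groups are the maximal runs of jobs with the same rounded start time $a_h$ and the same rounded completion time $d_h$. Let $\ell_h$ be the load, rounded up to a multiple of $\eps L/K$. If group $g$ begins at time $s$, the left-hand side of~\eqref{eq:frame} is at most $(1+\eps)s+(d_h-s)+\eps L\le(1+2\eps)d_h$.

(b) Process the groups in order, each along a linear extension, and do not start group $h$ before time $a_h$. Group $h$ ends at $a_g$ plus the loads of groups $g,\dots,h$, for some $g\le h$. Now use~\eqref{eq:frame} and $L\le d_h$.
\end{proof}

\begin{theorem}\label{thm:ptas}
There is a polynomial-time approximation scheme for \Prel\ on orders given by a linear extension $1,\dots,n$ and numbers $u_j,v_j$ such that, for $i<j$, we have $i\prec j$ if and only if $u_i<v_j$. This includes all orders of dimension two.
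\end{theorem}

For dimension two, number the jobs by the first linear order of a realizer, and let $u_j=v_j$ be the position in the second. Interval orders, which are treated in~\cite{Sit21}, also have this form. Dynamic programming along a two-dimensional order is used by Kolliopoulos and Steiner~\cite{KS07} for a knapsack problem.

\begin{proof}
Round the processing times up to multiples of $\eps L/(nK)$. We compute an assignment of minimum value among those with rounded loads at most $\ell_h+\eps L/K$. Assign the jobs in the order $1,\dots,n$. A state records, for each group, its rounded load and the smallest $u_i$ of its jobs. Job $j$ may join group $h$ if and only if $r_j\le a_h$, the load bound is kept, and no later group contains a job with $u_i<v_j$. This depends only on the state, and there are $n^{O(K)}$ states. By Lemma~\ref{lem:frame}, the best frame gives a schedule of cost at most $(1+\eps)(1+3\eps)\OPT$.
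\end{proof}

\begin{theorem}\label{thm:degree}
Fix $\Delta\ge2$ and $\eps>0$. If every job has at most $\Delta$ predecessors, or every job has at most $\Delta$ successors, then \Prel\ has a randomized polynomial-time algorithm with expected performance guarantee $2\Delta/(\Delta+1)+\eps$.
\end{theorem}

The algorithm stretches time by a random factor, as Schulz and Skutella~\cite{SS97} do, but it uses different rounding thresholds for different jobs.

\begin{proof}
We refer to the two hypotheses as Case~P and Case~S. Let $\Gamma(i):=\{j:j\succeq i\}$ in Case~P and $\Gamma(i):=\{j:j\preceq i\}$ in Case~S. Each job lies in at most $\Delta+1$ of these sets, so $\sum_ip(\Gamma(i))\le(\Delta+1)\beta L$. Let $\tau:=\eps^3L/(4K^4(\Delta+1)\beta^2)$. Job $i$ is \emph{heavy} if $p(\Gamma(i))>\tau$ and \emph{light} otherwise. The number of heavy jobs is constant, so we can guess their groups in the assignment of Lemma~\ref{lem:frame}(a). Let $\ell'_h$ be $\ell_h$ minus the load of the heavy jobs in group $h$. For a light job $j$, let $\hlo_j$ be the first group permitted by $r_j$ and by the heavy predecessors of~$j$.

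\medskip\noindent\emph{The relaxation.}
Use variables $0=x_{j0}\le x_{j1}\le\dots\le x_{jK}=1$, where $x_{jh}$ stands for $\pi(j)\le h$. Fix the variables of the heavy jobs as guessed. Require $x_{ih}\ge x_{jh}$ for $i\prec j$, and $x_{jh}=0$ for light $j$ and $h<\hlo_j$, and $\sum_jp_j(x_{jh}-x_{j,h-1})\le\ell_h$ for all $h$. For $\theta\in(0,1]$ let $Q_j(\theta):=\min\{h:x_{jh}\ge\theta\}$. We minimize
\[
\sum_jw_j\sum_hd_h(x_{jh}-x_{j,h-1})=\sum_jw_j\int_0^1d_{Q_j(\theta)}\,\mathrm d\theta .
\]
For the right frame and guess, the optimum is at most $(1+\eps)\OPT$.

\medskip\noindent\emph{The thresholds.}
The \emph{roots} are the minimal light jobs in Case~P and the maximal light jobs in Case~S. Each light job $j$ lies in $\Gamma(i)$ for at least one and at most $\Delta$ roots~$i$. Give the roots independent random labels in $(0,1]$. In Case~P the labels are uniform, and $Y_j$ is the largest label of a root $i$ with $j\in\Gamma(i)$. In Case~S a label exceeds $y$ with probability $(1-y)^{1/\Delta}$, and $Y_j$ is the smallest such label. In both cases $Y_i\le Y_j$ for light jobs $i\prec j$, and
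\[
\Pr[Y\le y]\le\Pr[Y_j\le y]\le y ,
\]
where $Y$ has distribution function $y^\Delta$ in Case~P and $1-(1-y)^{1/\Delta}$ in Case~S.

Independently, choose $b\in(0,1]$ at random. In Case~P, $b$ equals $1$ with probability $2/(\Delta+1)$ and has density $2(\Delta-1)b/(\Delta+1)$ on $(0,1)$. In Case~S its density is proportional to $b^{1+1/\Delta}(1-b)^{-1/\Delta}$. Then, for every bounded nondecreasing function $\varphi$,
\begin{align}
\mathrm E\Bigl[\frac{\varphi(bY)}b\Bigr]=\frac{2\Delta}{\Delta+1}\int_0^1\varphi(\theta)\,\mathrm d\theta .\label{eq:density}
\end{align}
Indeed, in Case~P the density of $bY$ at $\theta$, weighted by $1/b$, is
\[
\frac2{\Delta+1}\Bigl(\Delta\theta^{\Delta-1}+(\Delta-1)\int_\theta^1\Delta\theta^{\Delta-1}b^{-\Delta}\,\mathrm db\Bigr)=\frac{2\Delta}{\Delta+1}.
\]
In Case~S it is proportional to $\int_\theta^1(1-b)^{-1/\Delta}(b-\theta)^{1/\Delta-1}\,\mathrm db$, which does not depend on $\theta$. It therefore equals $\mathrm E[1/b]$, which is $2/(1+1/\Delta)$ for this beta distribution.

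\medskip\noindent\emph{The assignment.}
For light $j$ put $\hhi_j:=Q_j(bY_j)\ge\hlo_j$. For $g\le h$ let $X_{gh}$ be the total length of the light jobs with $\hlo_j\ge g$ and $\hhi_j\le h$. Condition on $b$. Since $\Pr[\hhi_j\le h]\le x_{jh}/b$, we have $\mathrm E[X_{gh}]\le(\ell'_g+\dots+\ell'_h)/b$. The label of root $i$ affects $X_{gh}$ by at most $p(\Gamma(i))\le\tau$. By the Efron--Stein inequality, the variance of $X_{gh}$ is thus at most $\tau(\Delta+1)\beta L$. Chebyshev's inequality and a union bound show that, with probability at least $1-\eps/\beta$,
\begin{align}
X_{gh}\le\frac{\ell'_g+\dots+\ell'_h}b+\frac{\eps L}{2K}\qquad\text{for all $g\le h$.}\label{eq:hall}
\end{align}
If~\eqref{eq:hall} fails, we return any left-justified schedule; its cost is at most $\beta\,\OPT$.

Otherwise, sort the light jobs by $\hhi_j$, breaking ties according to a linear extension. For $h=1,\dots,K$, add unassigned light jobs with $\hlo_j\le h$ to group $h$ in this order, until none is left or their length reaches $\ell'_h/b+\eps L/(2K)$. In the latter case the group is \emph{full}.

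We claim that every light job $j$ is placed in one of the groups $\hlo_j,\dots,\hhi_j$. Suppose not, and let $h:=\hhi_j$. Choose $g$ minimal such that the groups $g,\dots,h$ are full and all their light jobs $i$ have $\hhi_i\le h$. Then $g\le\hlo_j$. By minimality, every light job with $\hlo_i<g$ and $\hhi_i\le h$ is placed before group $g$. So $j$ and all light jobs in groups $g,\dots,h$ count towards $X_{gh}$, contradicting~\eqref{eq:hall}.

The precedence constraints are respected. For light jobs $i\prec j$ we have $\hlo_i\le\hlo_j$ and $\hhi_i\le\hhi_j$. Heavy predecessors are accounted for in $\hlo_j$. A light predecessor $i$ of a heavy job in group $h$ has $x_{ih}=1$, and so $\hhi_i\le h$. Since light jobs have length at most $\tau\le\eps L/(2K)$, Lemma~\ref{lem:frame}(b) applies with $\lambda=1/b$.

A light job $j$ is thus completed by time $(1+3\eps)d_{\hhi_j}/b$, and a heavy job in group $h$ by time $(1+3\eps)d_h/b$. Apply~\eqref{eq:density} to the functions $\varphi(\theta)=d_{Q_j(\theta)}$, which are constant for heavy jobs, and recall that $Y$ stochastically dominates each $Y_j$. The expected cost is at most
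\[
(1+3\eps)\frac{2\Delta}{\Delta+1}(1+\eps)\OPT+\eps\,\OPT .
\]
Rescaling $\eps$ completes the proof.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

Theorem~\ref{thm:main} is tight to first order as $\delta\to0$, but it is not lossless. We have not optimized its constants, and for a fixed large $\delta$ it only gives some constant guarantee below~$2$. The exponent $9/8$ comes from balancing the pauses of Section~\ref{sec:list} against the lower bound in Step~3 of Lemma~\ref{lem:block}, and we do not expect it to be optimal. Theorems \ref{thm:ptas} and~\ref{thm:degree} avoid the error term by using the structure of the order. We could not decide whether it can always be avoided; orders of dimension three, with guarantee $4/3$ in the absence of release dates, are a natural first case.

\begin{question}
Does every $\rho$-approximation algorithm for \Pzero\ on a class of partial orders yield, for every $\eps>0$, a $(\rho+\eps)$-approximation algorithm for \Prel\ on that class?
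\end{question}

\end{document}
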